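\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Borg's theorem and the gap length problem\\ for periodic operators of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\no We study the inverse spectral problem for $(-1)^m\frac{d^{2m}}{dx^{2m}}+V$, where $m\ge2$ and $V$ is real and periodic. We prove Borg's theorem: the spectrum has no gaps only if $V$ is constant. We obtain two-sided estimates of the potential in terms of the gap lengths, with no smallness assumption. We characterize the gap lengths of $L^2$ potentials: every non-negative square summable sequence occurs, and the Zak phases of the open gaps can be prescribed as well. In particular, there are finite gap potentials with arbitrary gap lengths. Finite gap potentials are real analytic and dense. For non-periodic potentials we extend the Denisov--Rakhmanov theorem to every even order. Finally, we show that two uniqueness properties of the Hill operator fail for each $m\ge2$.
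\end{abstract}

\section{Introduction and main results}

Let $\cL$ be the self-adjoint operator in $L^2(\R)$ given, as a form sum, by
$$
\cL=D^p+V,\qquad D=-i\frac d{dx},\qquad p=2m\ge4 .
$$
The potential is real and 1-periodic. Subtracting a constant, we assume that it lies in the real space $L^1_0(\T)$, where $L^r_0(\T)=\{V\in L^r(\T):\int_0^1V\,dx=0\}$ and $\T=\R/\Z$. We write $\|V\|$ for the $L^2$ norm and $\hat V_n=\int_0^1V(x)e^{-2\pi inx}dx$.

For $k\in\R$ let $\lambda_1(k)\le\lambda_2(k)\le\dots$ be the eigenvalues of $\cL(k)=(D+k)^p+V$ in $L^2(\T)$. They are even, $2\pi$-periodic, continuous and piecewise analytic in $k$. Their ranges are the spectral bands, whose union is $\sigma(\cL)$. Put
$$
E_0=\min_k\lambda_1(k),\qquad E_n^-=\max_k\lambda_n(k),\qquad E_n^+=\min_k\lambda_{n+1}(k),\qquad n\ge1 .
$$
The $n$-th gap is $G_n=(E_n^-,E_n^+)$, and $|G_n|$ is its length. The gap is empty if the bands touch ($E_n^-=E_n^+$) or overlap ($E_n^->E_n^+$). Thus $\sigma(\cL)=[E_0,\infty)\setminus\bigcup_nG_n$. We call $V$ a finite gap potential if only finitely many $G_n$ are non-empty.

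For the Hill operator ($m=1$) the relation between the potential and the gaps is well understood. Borg [Bo] proved that every non-constant potential opens a gap. Hochstadt [H] showed that $V$ has period $1/q$ iff $G_n=\emptyset$ for all $n$ not divisible by $q$. Marchenko and Ostrovskii [MO] characterized the spectra. Garnett and Trubowitz [GT1-2] proved that the gap lengths form an arbitrary non-negative sequence in $\ell^2$, and that signed gap lengths parametrize the even potentials; see also [KK], [K2]. Two-sided estimates of $\|V\|$ in terms of the gap lengths are due to Korotyaev [K1]. The non-periodic counterpart of Borg's theorem originates in Rakhmanov's work [Ra] on orthogonal polynomials. For Schr\"odinger operators it was proved by Denisov [Den] for bounded potentials, and by Remling [Re] for uniformly locally integrable ones.

For $m\ge2$ the direct theory was developed by Badanin and Korotyaev [BK1-3]; for eigenvalue asymptotics on the circle see also [MM]. They constructed the Lyapunov function on an $m$-sheeted Riemann surface and determined the asymptotics of the gaps and of the branch points. In [BK1], in the remark after Theorem 1.2, they left open the construction of a non-constant finite gap potential for $D^4+V$.

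As far as we know, none of the above theorems on the Hill operator had been extended to $m\ge2$, not even Borg's theorem for $D^4+V$. The second order proofs rest on the function theory of the quasimomentum or of the Weyl function. For $m\ge2$ there are additional branch points, which may be non-real [BK1] and need not be ends of gaps. The known rigidity theorems therefore assume more. Those of Papanicolaou [P1-2] for the Euler--Bernoulli equation contain a hypothesis on the branch points. The Borg theorems for matrix Hill operators [Des], [CGHL] require maximal multiplicity, whereas the spectrum of $\cL$ has multiplicity only 2 at high energy. The Borg-type theorem of [GYB] concerns a different problem, the recovery of a coefficient from spectra on a finite interval.

Our first result is Borg's theorem, together with its quantitative form.

\begin{theorem}\label{T1}
i) Let $V\in L^1_0(\T)$. Then
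\begin{equation}\label{borg}
0\le -E_0\le\sum_{n\ge1}|G_n| .
\end{equation}
The spectrum of $\cL$ has no gaps if and only if $V=0$.

\no ii) Let $V\in L^2_0(\T)$ and $\gamma=(\sum_{n\ge1}|G_n|^2)^{1/2}$. Then, with $C$ depending only on $m$,
\begin{equation}\label{two}
\gamma\le C\|V\|(1+\|V\|)^{\frac1{p-1}},\qquad \|V\|\le C\gamma(1+\gamma)^{\frac4{2p-7}} .
\end{equation}
\end{theorem}

\no{\bf Remark.} The constant 1 in front of the sum in \eqref{borg} is the best possible, see the end of Sect.~5. We do not claim that the exponents in \eqref{two} are optimal.

\medskip
We now attach a phase to each open gap. Let $G_n\ne\emptyset$, and let $\Pi_n(k)$ be the spectral projection of $\cL(k)$ for its $n$ lowest eigenvalues. Choose an orthonormal basis $u_1(k),\dots,u_n(k)$ of $\Ran\Pi_n(k)$, which is $C^1$ in $k\in[-\pi,\pi]$ and satisfies
\begin{equation}\label{frame}
u_j(\pi,x)=e^{-2\pi ix}u_j(-\pi,x),\qquad j=1,\dots,n .
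\end{equation}
Define
\begin{equation}\label{gn}
g_n(V)=|G_n|\,\zeta_n,\qquad \zeta_n=\exp\int_{-\pi}^{\pi}\sum_{j=1}^n\la\partial_ku_j,u_j\ra\,dk ,
\end{equation}
where the scalar product is linear in the first argument. The number $\zeta_n$ has modulus one and does not depend on the basis (Lemma \ref{Lzak}). Its argument is the Zak phase [Z] of the spectrum below the gap. If $G_n=\emptyset$, we put $g_n(V)=0$. We call $g=(g_n)_{n\ge1}$ the gap length mapping. Let $\cE\subset L^2_0(\T)$ be the subspace of even potentials.

\begin{theorem}\label{T2}
i) The mapping $g:L^2_0(\T)\to\ell^2(\mathbb N,\C)$ is continuous, proper and onto.

\no ii) $g(\cE)=\ell^2(\mathbb N,\R)$. In particular, a sequence of non-negative numbers is the sequence of gap lengths of a potential in $L^2_0(\T)$ if and only if it is square summable, and the potential can be taken even.

\no iii) The finite gap potentials in $L^2_0(\T)$ are real analytic, and they are dense in $L^2_0(\T)$.
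\end{theorem}

\no{\bf Remark.} Choose any finite set of indices and a positive number for each of them. By Theorem \ref{T2}, there is an even real analytic potential which opens exactly these gaps, with exactly these lengths. This answers the question from [BK1].

\medskip
Borg's theorem does not depend on periodicity. Let $V$ be a real function on $\R_+=(0,\infty)$ such that
\begin{equation}\label{unif}
\sup_{y\ge0}\int_y^{y+1}|V(x)|\,dx<\infty .
\end{equation}
Let $\cL_+$ be the operator $D^p+V$ in $L^2(\R_+)$ with the form domain $H^m_0(\R_+)$. Let $\Sigma_{ac}$ be the set where the absolutely continuous part of a maximal spectral measure of $\cL_+$ has positive density. Put
$$
E_*=\inf\sigma_{ess}(\cL_+),\qquad \Gamma=\big|[E_*,\infty)\setminus\Sigma_{ac}\big|\in[0,\infty].
$$

\begin{theorem}\label{T3}
Let $m\ge1$ and let $V$ satisfy \eqref{unif}.

\no i) There is $C=C(m)$ such that, for each $\ve>0$, all limit points as $y\to+\infty$ of
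$$
\frac\ve2\int_0^\infty\frac{V(x)\,dx}{\cosh^2\ve(x-y)}
$$
lie in $[E_*-C\ve^p,\ E_*+\Gamma+C\ve^p]$.

\no ii) If $\sigma_{ess}(\cL_+)=[0,\infty)$ and $\Sigma_{ac}=[0,\infty)$ up to a null set, then
$$
\lim_{y\to+\infty}\int V(x+y)\varphi(x)\,dx=0
$$
for each continuous function $\varphi$ with compact support.
\end{theorem}

\no{\bf Remark.} For $m=1$ part ii) is the theorem of Denisov and Remling, with a different proof. For every $m$ it shows that an almost periodic potential with $\Gamma=0$ is constant.

\medskip
Theorem \ref{T2} contains no uniqueness statement, because uniqueness is false. So is the analogue of Hochstadt's theorem.

\begin{proposition}\label{P4}
Let $m\ge2$.

\no i) The mapping $g$ is not injective on $\cE$.

\no ii) For each sufficiently large prime $q$ there is $V\in L^2_0(\T)$ which does not have period $1/q$, although $G_n=\emptyset$ for all $n$ not divisible by $q$.
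\end{proposition}

The main step of the proofs avoids the Riemann surface. The velocity $\lambda_n'(k)$ of a Bloch wave is the mean value of $p(D+k)^{p-1}$, so its modulus is at most the mean value of $p|D+k|^{p-1}$. The sum of the latter over the bands, with a weight in the energy, is a trace, which can be computed in the Fourier basis. This bounds the length of the spectrum from above, whether or not the bands overlap. For non-periodic potentials the flux through a distant point replaces the velocity.

For second order operators, upper bounds on the measure of the absolutely continuous spectrum are due to Deift and Simon [DS]; see also [PR]. The use of commutators for such bounds goes back to Putnam [Pu] and Dombrowski [Dom], and commutators with $\tanh x$ were studied by Kato [Ka2]. The scheme of deriving surjectivity from a priori estimates and compactness follows [KK]. The reduction in Sect.~3 and the proof of Theorem \ref{T2}.iii adapt known arguments for the Hill operator [KM], [Po]. Proposition \ref{P4} exploits the spectrum of multiplicity 4 for small potentials, found for $m=2$ in [BK1].

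The paper is arranged as follows. Sect.~2 contains the estimate of the length of the spectrum. Sect.~3 deals with the gaps at high energy, and Sect.~4 with the elementary properties of $g$. Theorems \ref{T1} and \ref{T2} are proved in Sect.~5, Theorem \ref{T3} in Sect.~6, and Proposition \ref{P4} in Sect.~7.

\section{The length of the spectrum}

In Sect.~2--5 the letters $C,c$ denote positive constants depending only on $m$. We put $e_j(x)=e^{2\pi ijx}$, $\xi_j=k+2\pi j$ and $\cL^0(k)=(D+k)^p$, so that $\cL^0(k)e_j=\xi_j^pe_j$.

Let $I$ be an interval of length 1 and let $\kappa\ge1$. The Sobolev inequality, rescaled to subintervals of length $1/\kappa$, gives
\begin{equation}\label{sob}
\sup_I|u|^2\le C_0\kappa^{1-p}\int_I\big(|u^{(m)}|^2+\kappa^p|u|^2\big)dx,\qquad C_0=C_0(m).
\end{equation}
We call $\Lambda=\kappa^p$ {\it admissible} if $\kappa\ge1$ and $\kappa^{p-1}\ge2C_0\|V\|_{L^1(\T)}$. Applying \eqref{sob} to $e^{ikx}u$, we obtain for admissible $\Lambda$ the form inequalities
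\begin{equation}\label{form}
\tfrac12(\cL^0(k)+\Lambda)\le\cL(k)+\Lambda\le\tfrac32(\cL^0(k)+\Lambda).
\end{equation}
By the min-max principle,
\begin{equation}\label{minmax}
E_0\ge-\tfrac12\Lambda,\qquad \tfrac12\big((\pi n)^p+\Lambda\big)\le E_n^-+\Lambda\le\tfrac32\big((\pi n)^p+\Lambda\big).
\end{equation}
The form of $\cL(0)$ vanishes at the constant function, so $E_0\le0$. Introduce
$$
\beta(\Lambda)=\sup_{\xi\in\R}\sum_{j\in\Z}\frac{|\hat V_j|^2}{(\xi+2\pi j)^p+\Lambda}.
$$
For $\Lambda\ge1$ it satisfies
\begin{equation}\label{beta}
\beta(\Lambda)\le C\|V\|_{L^1(\T)}^2\Lambda^{\frac1p-1},\qquad \beta(\Lambda)\le\|V\|^2\Lambda^{-1}.
\end{equation}

\begin{lemma}\label{Lmain}
Let $V\in L^1_0(\T)$ and let $\Lambda$ be admissible. Then
\begin{equation}\label{length}
\int_{\sigma(\cL)}\frac{dE}{(E+\Lambda)^2}\le\frac1\Lambda+\frac{8\beta(\Lambda)}{\Lambda^2},
\end{equation}
\begin{equation}\label{main}
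|E_0|\le\sum_{n\ge1}\frac{\Lambda^2|G_n|}{(E_n^-+\Lambda)^2}+8\beta(\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
The operators $\cL(k)$ form a self-adjoint analytic family of type (B) with compact resolvent. Hence their eigenvalues and a complete orthonormal system of eigenfunctions can be chosen analytic in $k\in\R$, see [Ka1, Ch.~VII]. Differentiating the form, we find for almost every $k$ an orthonormal basis $(\psi_n)$ with $\cL(k)\psi_n=\lambda_n(k)\psi_n$ and
$$
\lambda_n'(k)=\sum_jp\,\xi_j^{p-1}|\la\psi_n,e_j\ra|^2 .
$$
Let $R=(\cL(k)+\Lambda)^{-1}$. Taking absolute values and summing over $n$, we get
\begin{equation}\label{vel}
\sum_n\frac{|\lambda_n'(k)|}{(\lambda_n(k)+\Lambda)^2}\le\sum_jp|\xi_j|^{p-1}\|Re_j\|^2 .
\end{equation}

Fix $j$ and write $e=e_j$, $a=\xi_j^p+\Lambda$. Since $Ve\in H^{-m}(\T)$, the number $b=\la Ve,RVe\ra$ is defined. By \eqref{form}, $0\le b\le2\beta(\Lambda)$ and $\|RVe\|^2\le2b/\Lambda$. We have $aRe=e-RVe$. As $\la Ve,e\ra=0$, this gives $\la RVe,e\ra=\la Ve,Re\ra=-b/a$. Therefore
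$$
a^2\|Re\|^2=1+\frac{2b}a+\|RVe\|^2\le1+\frac{8\beta(\Lambda)}\Lambda .
$$

Now integrate \eqref{vel} over $k\in[-\pi,\pi]$. Each $\lambda_n$ is periodic, so it takes every interior value of its range at least twice in a period. Thus
$$
2\int_{\sigma(\cL)}\frac{dE}{(E+\Lambda)^2}\le\Big(1+\frac{8\beta(\Lambda)}\Lambda\Big)\int_\R\frac{p|\xi|^{p-1}d\xi}{(\xi^p+\Lambda)^2}=\Big(1+\frac{8\beta(\Lambda)}\Lambda\Big)\frac2\Lambda ,
$$
which is \eqref{length}. The left side of \eqref{length} is at least
$$
\frac1{E_0+\Lambda}-\sum_n\frac{|G_n|}{(E_n^-+\Lambda)^2},
$$
and $(E_0+\Lambda)^{-1}\ge\Lambda^{-1}+|E_0|\Lambda^{-2}$. This proves \eqref{main}.
\end{proof}

\section{Asymptotics of the gaps}

We need asymptotics which are uniform on balls of potentials. Throughout this section $\rho>0$ and
\begin{equation}\label{ass}
V\in L^2_0(\T),\qquad \|V\|\le\rho,\qquad n^{p-1}\ge4\rho .
\end{equation}
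We put
$$
d_n=d_n(\rho)=2\rho^2n^{1-p}.
$$
Note that $d_n\le\rho/2$ under \eqref{ass}, and that
\begin{equation}\label{tail}
\Big(\sum_{n\ge N}d_n^2\Big)^{1/2}\le C\rho^2N^{\frac32-p},\qquad N\ge1 .
\end{equation}

Let $k=\pi n+t$ and $E=(\pi n)^p+s$, where $t,s$ are real, $|t|\le\pi$ and $|s|\le2\rho$. Let $P$ be the orthogonal projection onto the span of $e_0,e_{-n}$, and let $P^\perp=1-P$. In $\Ran P^\perp$ consider the operators
$$
T_0=\cL^0(k)-E,\qquad T=T_0+P^\perp VP^\perp .
$$
For $j\ne0,-n$ the number $\nu_j=\big||n+2j|-n\big|$ is a positive even integer, and each value occurs at most four times. Hence $\sum\nu_j^{-2}<4$. We have $\big||\xi_j|-\pi n\big|\ge\pi\nu_j/2$, and so
\begin{equation}\label{den}
|\xi_j^p-E|\ge\tfrac\pi2(\pi n)^{p-1}\nu_j-2\rho\ge n^{p-1}\nu_j .
\end{equation}
Moreover, $\xi_j^p<E$ for exactly $n-1$ of these indices, namely for $-n<j<0$.

By \eqref{den}, the Hilbert--Schmidt norm of $VT_0^{-1}$ is at most $2\rho n^{1-p}\le\frac12$. Thus $T=(1+P^\perp VT_0^{-1})T_0$ is invertible and $\|T^{-1}\|\le n^{1-p}$. The same holds for the potentials $\tau V$, $0\le\tau\le1$. Therefore $T$ has exactly $n-1$ negative eigenvalues.

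In the basis $e_0,e_{-n}$ define the Hermitian $2\times2$ matrices
$$
K=PVP^\perp T^{-1}P^\perp VP,\qquad
M_0=\begin{pmatrix}\alpha_+&\hat V_n\\ \overline{\hat V_n}&\alpha_-\end{pmatrix},\qquad M=M_0-s-K,
$$
where $\alpha_\pm=(\pi n\pm t)^p-(\pi n)^p$. Since $\|VP\|^2\le2\rho^2$, we have $\|K\|\le d_n$. Completing the square gives
$$
\la(\cL(k)-E)u,u\ra=\la MPu,Pu\ra+\la T\tilde u,\tilde u\ra,\qquad \tilde u=P^\perp u+T^{-1}P^\perp VPu .
$$
If $N_-$ denotes the number of negative eigenvalues, it follows that
\begin{equation}\label{inertia}
N_-(\cL(k)-E)=n-1+N_-(M),\qquad \dim\ker(\cL(k)-E)=\dim\ker M .
\end{equation}
We denote the entries of $K$ at $t=0$ by $K^n_{ij}(s,V)$. They are continuous in $(s,V)$.

\begin{lemma}\label{Lgap}
Assume \eqref{ass}. Then:

\no i) The gap length satisfies
\begin{equation}\label{gap}
\big||G_n|-2|\hat V_n|\big|\le2d_n .
\end{equation}
ii) $\lambda_n(\pi n)=\lambda_{n+1}(\pi n)$ if and only if, for some $s\in[-2\rho,2\rho]$,
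\begin{equation}\label{closed}
s=-K^n_{11}(s,V),\qquad \hat V_n=K^n_{12}(s,V).
\end{equation}
iii) Let $\omega_j=\min\{e^{\ve|j|},L\}$ with $\ve>0$, $L\ge1$, and let $\|u\|_\omega^2=\sum_j\omega_j^2|\hat u_j|^2$. If $\|V\|_\omega\le\rho$, then $\omega_n|K^n_{12}(s,V)|\le2d_n$ for $|s|\le2\rho$.
\end{lemma}

\begin{proof}
i) We have
$$
-\alpha_+\alpha_-\ge(\pi n)^{2p-2}t^2,\qquad 0\le\alpha_++\alpha_-\le2^p(\pi n)^{p-2}t^2 .
$$
Hence $-\alpha_+\alpha_-\ge\rho(\alpha_++\alpha_-)$. For real $z$ with $|z|<|\hat V_n|$ this gives
$$
\det(M_0-z)=\alpha_+\alpha_--z(\alpha_++\alpha_-)+z^2-|\hat V_n|^2<0 ,
$$
so $z$ lies between the eigenvalues of $M_0$. Consequently, if $|s|<|\hat V_n|-d_n$, then $M$ has one negative and one positive eigenvalue for every $|t|\le\pi$. By \eqref{inertia}, $\lambda_n(k)<E<\lambda_{n+1}(k)$ for all $k$. Thus $|G_n|\ge2|\hat V_n|-2d_n$.

Now let $t=0$. Then $M\le0$ for $s=|\hat V_n|+d_n$, and $M\ge0$ for $s=-|\hat V_n|-d_n$. By \eqref{inertia},
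\begin{equation}\label{loc}
(\pi n)^p-|\hat V_n|-d_n\le\lambda_n(\pi n)\le\lambda_{n+1}(\pi n)\le(\pi n)^p+|\hat V_n|+d_n .
\end{equation}
This gives $|G_n|\le2|\hat V_n|+2d_n$.

ii) For $t=0$ the antiunitary map $u\mapsto e_{-n}\bar u$ commutes with $\cL^0(k)$ and $V$, and it interchanges $e_0$ and $e_{-n}$. Hence $K^n_{11}=K^n_{22}$, and \eqref{closed} means that $M=0$. It remains to use \eqref{inertia} and \eqref{loc}.

iii) We have $\omega_{i+j}\le\omega_i\omega_j$. Equip $L^2(\T)$ with the equivalent norm $\|e_nu\|_\omega$. By Young's inequality, the Cauchy--Schwarz inequality and \eqref{den}, the corresponding operator norm of $VT_0^{-1}$ is at most $2\rho n^{1-p}\le\frac12$. So the norm of $VT^{-1}$ is at most $4\rho n^{1-p}$. The vector $P^\perp Ve_{-n}$ has norm at most $\rho$. Finally, $K^n_{12}$ is the coefficient of $e_0$ in $VT^{-1}P^\perp Ve_{-n}$, and this coefficient has the weight $\omega_n$.
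\end{proof}

\section{The gap length mapping}

\begin{lemma}\label{Lzak}
i) Each $g_n$ is well defined on $L^2_0(\T)$, and $|g_n|=|G_n|$.

\no ii) $g_n(V(\cdot+\tau))=e^{2\pi in\tau}g_n(V)$ for all $\tau\in\R$. If $V$ is even, then $g_n(V)$ is real.

\no iii) If $V_l\to V$ weakly in $L^2_0(\T)$, then $E_n^\pm(V_l)\to E_n^\pm(V)$ and $g_n(V_l)\to g_n(V)$.

\no iv) The mapping $g:L^2_0(\T)\to\ell^2$ is norm continuous.
\end{lemma}

\begin{proof}
i) Let $G_n\ne\emptyset$. Then $\Pi_n(k)$ is a Riesz integral over a contour which does not depend on $k$, so it is analytic in $k$. Since $\cL(k+2\pi)=e_{-1}\cL(k)e_1$, we have $\Pi_n(\pi)=e_{-1}\Pi_n(-\pi)e_1$. A smooth orthonormal basis of $\Ran\Pi_n(k)$ exists over the interval $[-\pi,\pi]$. It can be adjusted to satisfy \eqref{frame}, because the group $U(n)$ is connected.

The integrand in \eqref{gn} is purely imaginary, so $|\zeta_n|=1$. Two bases satisfying \eqref{frame} differ by a unitary matrix $U(k)$ with $U(\pi)=U(-\pi)$. Their integrands differ by $(\det U)'/\det U$, whose integral lies in $2\pi i\Z$.

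ii) The functions $e^{ik\tau}u_j(k,x+\tau)$ form a basis for the potential $V(\cdot+\tau)$, and they satisfy \eqref{frame}. The integrand in \eqref{gn} increases by $in\tau$. If $V$ is even, then $u_j(-k,-x)$ is another basis for $V$ which satisfies \eqref{frame}. It gives the integral with the opposite sign, so $\zeta_n=\zeta_n^{-1}$.

iii) We have $V_l\to V$ in $H^{-m}(\T)$. Since $H^m(\T)$ is an algebra, the multiplication operators converge in norm as maps $H^m\to H^{-m}$. By the min-max principle each eigenvalue converges uniformly in $k$. This proves the claim for $E_n^\pm$, and also for $g_n$ if $G_n(V)=\emptyset$.

Let $G_n(V)\ne\emptyset$. On the contour of the Riesz integral the resolvents converge as maps $H^{-m}\to H^m$, uniformly in $k\in[-\pi,\pi]$. Hence so do their $k$-derivatives, and $\Pi_n(\cdot,V_l)\to\Pi_n(\cdot,V)$ in $C^1[-\pi,\pi]$. For large $l$ apply the Gram--Schmidt process to the vectors $\Pi_n(k,V_l)u_j(k)$. The resulting bases satisfy \eqref{frame} and converge to $(u_j)$ in $C^1$. Thus $\zeta_n(V_l)\to\zeta_n(V)$.

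iv) By \eqref{gap} and \eqref{tail}, the tails of $g(V)$ are uniformly small on compact sets of potentials. It remains to use iii).
\end{proof}

\section{Proof of the main theorems}

\no{\bf Proof of Theorem \ref{T1}.} i) Since $E_n^-\ge E_0$, estimates \eqref{main} and \eqref{beta} give \eqref{borg} as $\Lambda\to\infty$. If there are no gaps, then $E_0=0$. So $\cL(0)\ge0$, and its form vanishes at the constant function. This function is therefore in the kernel of $\cL(0)$, which means that $V=0$. The converse is clear.

ii) Let $\rho=\|V\|>0$, so that $\sum_{n\ge1}|\hat V_n|^2=\rho^2/2$. For the first estimate let $N$ be the least positive integer with $N^{p-1}\ge4\rho$. By \eqref{gap} and \eqref{tail},
$$
\Big(\sum_{n\ge N}|G_n|^2\Big)^{1/2}\le C\rho N^{1/2}.
$$
If $N\ge2$, then $N^{p-1}\le C\rho$. The gaps $G_1,\dots,G_{N-1}$ are disjoint and lie in $[E_0,E_N^-]$. By \eqref{minmax} with $\Lambda=CN^p$, their total length is at most $CN^p\le C\rho N$. In all cases $\gamma\le C\rho N\le C\rho(1+\rho)^{1/(p-1)}$.

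For the second estimate we may assume that $\rho>2\gamma$. Now let $N$ be the least positive integer with $N^{p-3/2}\ge A\rho$. Here $A=A(m)\ge4$ is so large that $N^p$ is admissible and the right side of \eqref{tail} is at most $\rho/4$. By \eqref{gap},
$$
\Big(\sum_{n\ge N}|\hat V_n|^2\Big)^{1/2}\le\frac\gamma2+\frac\rho4<\frac\rho2 .
$$
Hence
\begin{equation}\label{low}
\sum_{1\le n<N}|\hat V_n|^2\ge\frac{\rho^2}4,\qquad N\ge2,\qquad N^{p-\frac32}\le C\rho .
\end{equation}

We show that these low harmonics push $E_0$ down. The function $\phi=(D^p+N^p)^{-1}V$ on $\T$ is real, has zero mean, and satisfies $\|\phi\|\le\rho N^{-p}\le1$. By \eqref{low},
$$
J=\la V,\phi\ra=\sum_{j\in\Z}\frac{|\hat V_j|^2}{(2\pi j)^p+N^p}\ge c\rho^2N^{-p}.
$$
By \eqref{form}, $\la\cL(0)\phi,\phi\ra\le\frac32J$. So the form of $\cL(0)$ at $1-\frac12\phi$ is at most $-J+\frac38J\le-\frac12J$, while $\|1-\frac12\phi\|^2\le2$. Thus
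\begin{equation}\label{E0}
|E_0|\ge J/4\ge c_1\rho^2N^{-p},\qquad c_1=c_1(m)\in(0,1).
\end{equation}

Apply \eqref{main} with $\Lambda=16N^p/c_1$. By \eqref{beta}, the term $8\beta(\Lambda)$ is at most $\frac12c_1\rho^2N^{-p}$. Using \eqref{E0}, \eqref{minmax} and the Cauchy--Schwarz inequality, we obtain
$$
\frac{c_1\rho^2}{2N^p}\le4\gamma\Big(\sum_{n\ge1}\Big(1+\frac{(\pi n)^p}\Lambda\Big)^{-4}\Big)^{1/2}\le C\gamma N^{1/2}.
$$
Together with \eqref{low} this gives $\rho^2\le C\gamma\rho^{\frac{2p+1}{2p-3}}$. Since $p\ge4$, it follows that $\rho\le C\gamma^{\frac{2p-3}{2p-7}}$. \qed

\medskip
We use the following classical theorem of Borsuk--Ulam type, see [Dol].

\medskip
\no{\bf Theorem A.} {\it Let $q$ be a prime, and let the group $\Z/q\Z$ act unitarily on $\C^d$ and freely on its unit sphere. Then every continuous map of the sphere to itself which commutes with the action has degree $\equiv1\pmod q$. In particular, the degree is not zero.}

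\medskip
\no For the Brouwer and Leray--Schauder degrees and for Schauder's theorems we refer to [Dei].

\medskip
\no{\bf Proof of Theorem \ref{T2}.} i) Continuity was proved in Lemma \ref{Lzak}. The preimage of a compact set is closed, it is bounded by \eqref{two}, and its Fourier tails are uniformly small by \eqref{gap}. So it is compact, and $g$ is proper.

Let $h\in\ell^2(\mathbb N,\C)$. By \eqref{two}, there is $\rho>0$ such that $\|g(V)\|\ge\|h\|+2$ whenever $\|V\|=\rho$. Let $X_N\subset L^2_0(\T)$ be the space of trigonometric polynomials of degree at most $N$. We identify it with $\C^N$ by $V\mapsto(\hat V_1,\dots,\hat V_N)$ and consider
$$
F_N=(g_1,\dots,g_N):X_N\to\C^N .
$$
If $N$ is large, then \eqref{gap} gives $\sum_{n>N}|g_n(V)|^2\le4\sum_{n>N}d_n^2\le1$ on the sphere $\{V\in X_N:\|V\|=\rho\}$. Hence $|F_N|\ge\|h\|+1$ on this sphere.

Take a prime $q>N$. The translation by $1/q$ multiplies both $\hat V_n$ and $g_n(V)$ by $e^{2\pi in/q}$, and it generates a free action on the sphere. By Theorem A, the degree of $F_N$ on the ball $\|V\|<\rho$ with respect to $0$ is not zero. The degree with respect to $(h_1,\dots,h_N)$ is the same. So there is $V_N\in X_N$ such that $\|V_N\|<\rho$ and $g_n(V_N)=h_n$ for $n\le N$. A subsequence of $(V_N)$ converges weakly to some $V$, and $g(V)=h$ by Lemma \ref{Lzak}.iii.

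ii) By Lemma \ref{Lzak}, $g$ is real on $\cE$. Let $f_n=\sqrt2\cos2\pi nx$. For $0<r\le n^{p-1}/4$, estimate \eqref{gap} with $\rho=r$ shows that $g_n(rf_n)\ne0$. So the sign $\sigma_n$ of $g_n(rf_n)$ does not depend on $r$. The translation by $1/(2n)$ gives $g_n(-rf_n)=-g_n(rf_n)$.

Let $n^{p-1}\ge4\rho$. The set $\{V\in\cE:\|V\|\le\rho,\ \pm\hat V_n>d_n\}$ is convex and contains $\pm\rho f_n$. By \eqref{gap}, $g_n$ does not vanish on it, so $g_n$ has the sign $\pm\sigma_n$ there. If $|\hat V_n|\le d_n$, then $|g_n(V)|\le4d_n$. In both cases
\begin{equation}\label{even}
|g_n(V)-2\sigma_n\hat V_n|\le6d_n(\rho),\qquad V\in\cE,\quad\|V\|\le\rho,\quad n^{p-1}\ge4\rho .
\end{equation}

Define the linear isomorphism $\Phi:\cE\to\ell^2(\mathbb N,\R)$ by $\Phi V=(2\sigma_n\hat V_n)_{n\ge1}$. By \eqref{even} and \eqref{two}, the continuous map $\Phi^{-1}g-I$ takes bounded sets to relatively compact sets. Moreover, \eqref{even} with $\rho=\|V\|\le\frac14$ shows that it is $O(\|V\|^2)$ at the origin. Hence the Leray--Schauder degree of $\Phi^{-1}g$ with respect to $0$ equals 1 on small balls centered at $0$. By Theorem \ref{T1}.i, $g$ has no other zeros, so the degree is 1 on every such ball. Given a real $h\in\ell^2$, use \eqref{two} to choose a ball on whose boundary $\|g\|>\|h\|$. The degree with respect to $\Phi^{-1}h$ is then also 1, and $h\in g(\cE)$.

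iii) We first prove density. Let $U\in L^2_0(\T)$ be a trigonometric polynomial and let $\rho=\|U\|+1$. Take $N>\deg U$ such that $N^{p-1}\ge4\rho$ and $2\sum_{n\ge N}d_n^2\le1$. The sequences $(s_n,z_n)_{n\ge N}$ with $s_n\in\R$, $z_n\in\C$ and $|s_n|,|z_n|\le d_n$ form a compact convex subset of $\ell^2$. For such a sequence put $V=U+2\operatorname{Re}\sum_{n\ge N}z_ne_n$, so that $\|V\|\le\rho$. The map
$$
(s_n,z_n)_{n\ge N}\mapsto\big(-K^n_{11}(s_n,V),\,K^n_{12}(s_n,V)\big)_{n\ge N}
$$
is continuous and takes this set into itself. By Schauder's theorem it has a fixed point. By Lemma \ref{Lgap}.ii, the corresponding potential has $G_n=\emptyset$ for all $n\ge N$. Also $\|V-U\|^2\le2\sum_{n\ge N}d_n^2\to0$ as $N\to\infty$.

Now let $V\ne0$ be a finite gap potential and let $\rho=4\|V\|$. By [BK3, Theorem 1.3], for large $n$ the interval $(\lambda_n(\pi n),\lambda_{n+1}(\pi n))$ between periodic or anti-periodic eigenvalues is a gap whenever it is non-empty. Hence \eqref{closed} is solvable for all $n\ge N$, with some $N$. Increase $N$ so that $N^{p-1}\ge4\rho$ and $8\sum_{n\ge N}d_n^2\le\|V\|^2$, and define $\ve$ by $e^{\ve N}=2$.

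If $\|V\|_\omega\le4\|V\|$, then Lemma \ref{Lgap}.iii gives $\omega_n|\hat V_n|\le2d_n$ for $n\ge N$, and therefore $\|V\|_\omega\le3\|V\|$. The norm $\|V\|_\omega$ is continuous in $L$ and equals $\|V\|$ at $L=1$. So it is at most $3\|V\|$ for all $L$. Letting $L\to\infty$, we get $\sum e^{2\ve|j|}|\hat V_j|^2<\infty$. Thus $V$ is real analytic. \qed

\medskip
We can now check that the constant in \eqref{borg} is sharp. Let $G_1\neq\emptyset$ and $\lambda_1(k)=E_0$. Testing $\cL(k)$ on the $N$ lowest free modes gives
$$
NE_0+(N-1)|G_1|\le\lambda_1(k)+\dots+\lambda_N(k)\le N(\pi N)^p .
$$
By Theorem \ref{T2}, there are potentials whose only gap is $G_1$, with $|G_1|$ arbitrarily large. Since $N$ is arbitrary, they satisfy $|E_0|/|G_1|\to1$ as $|G_1|\to\infty$.

\section{The spectrum for non-periodic potentials}

In this section $m\ge1$ and $V$ satisfies \eqref{unif}. We extend $V$, and all functions on $\R_+$, by zero to $\R$. Now $\cL$ denotes the operator in $L^2(\R)$ with the form
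$$
\fl(u,f)=\int_\R\big(u^{(m)}\overline{f^{(m)}}+Vu\bar f\big)dx,\qquad \fl[u]=\fl(u,u),\qquad u,f\in H^m(\R).
$$
By \eqref{sob}, this form is closed and bounded below. Its restriction to the subspace $u(0)=\dots=u^{(m-1)}(0)=0$, of codimension $m$, defines an operator $\cL_-\oplus\cL_+$ with $\cL_-\ge0$. For large $\Lambda=\kappa^p$ put
$$
R=(\cL+\Lambda)^{-1},\qquad R_\pm=(\cL_\pm+\Lambda)^{-1},\qquad R_0=(D^p+\Lambda)^{-1}.
$$
The operator $R-R_-\oplus R_+$ has finite rank, and its range lies in $H^m(\R)$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\hat u$ for the unitary Fourier transform.

Fix $\ve>0$. For $y\in\R$ introduce the functions
$$
\chi(x)=\tanh\ve(x-y),\qquad w(x)=\frac1{\cosh\ve(x-y)},\qquad Q(\xi)=\frac{(\xi+i\ve)^p-(\xi-i\ve)^p}{2i}.
$$
Here $Q$ is a real odd polynomial with the leading term $p\ve\xi^{p-1}$. Expressing $\cosh$ and $\sinh$ through exponentials, we find
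$$
w^{-1}[D^p,\chi]w^{-1}=\tfrac12\big(e^{-\ve x}D^pe^{\ve x}-e^{\ve x}D^pe^{-\ve x}\big)=\tfrac12\big((D-i\ve)^p-(D+i\ve)^p\big),
$$
that is,
\begin{equation}\label{comm}
i[D^p,\chi]=wQ(D)w .
\end{equation}
Define
$$
B=B_y=|Q(D)|^{1/2}w:\ H^m(\R)\to L^2(\R).
$$
For each $u\in H^m(\R)$ we have $B_yu\to0$ as $y\to\infty$. We compute $\|BR\|_2$ asymptotically, and then estimate it from below.

\begin{lemma}\label{Lup}
There is $c_m\ge0$, depending only on $m$, such that
\begin{equation}\label{up}
\frac\pi2\|B_yR\|_2^2=\frac1\Lambda+\frac1{\Lambda^2}\Big(c_m\ve^p-\frac\ve2\int Vw^2dx+o(1)\Big)
\end{equation}
as $\Lambda\to\infty$, uniformly in $y$.
\end{lemma}

\begin{proof}
All remainders below may depend on $V$ and $\ve$, but they are uniform in $y$. We begin with $V=0$. In the Fourier representation,
$$
2\pi\|BR_0\|_2^2=\int\frac{a(\eta)\,d\eta}{(\eta^p+\Lambda)^2},\qquad a(\eta)=\int|Q(\xi)|\,|\hat w(\xi-\eta)|^2d\xi .
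$$
Since $\int\chi'dx=2$ and $\int\chi^{(l)}dx=0$ for $l\ge2$, identity \eqref{comm} gives
$$
\int Q(\xi)|\hat w(\xi-\eta)|^2d\xi=\int e^{-i\eta x}\,i[D^p,\chi]e^{i\eta x}\,dx=2p\eta^{p-1}.
$$
Therefore $a(\eta)=2p|\eta|^{p-1}+\theta(\eta)$ for $\eta\ne0$, where
$$
\theta(\eta)=2\int_{\{\xi:\ \eta Q(\xi)<0\}}|Q(\xi)|\,|\hat w(\xi-\eta)|^2d\xi .
$$
The function $|\hat w|$ does not depend on $y$ and decays exponentially, and $Q(\xi)$ has the sign of $\xi$ for large $|\xi|$. So $\theta$ is integrable. By scaling, $\int\theta\,d\eta=4c_m\ve^p$ with some $c_m\ge0$. Hence
\begin{equation}\label{free}
\frac\pi2\|BR_0\|_2^2=\frac1\Lambda+\frac{c_m\ve^p+o(1)}{\Lambda^2}.
\end{equation}

Let $\delta_x$ be the Dirac mass at $x$. We claim that, uniformly in $x$ and $y$,
\begin{equation}\label{kernel}
\la BR_0\delta_x,BR_0^j\delta_x\ra=\frac{w^2(x)}{\Lambda^j}\Big(\frac\ve{\pi j}+o(1)\Big),\qquad j=1,2 .
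\end{equation}
We have $(R_0^j\delta_x)(z)=\kappa\Lambda^{-j}r_j(\kappa(z-x))$, where $\hat r_j(\eta)=(2\pi)^{-1/2}(1+\eta^p)^{-j}$. The function $r_j$ and its derivatives of order at most $m$ decay exponentially. Put $\vartheta(s)=w(x+s/\kappa)/w(x)$. Then the left side of \eqref{kernel} equals
$$
\frac{w^2(x)}{\Lambda^j}\int\kappa^{1-p}|Q(\kappa\eta)|\ \widehat{\vartheta r_1}(\eta)\,\overline{\widehat{\vartheta r_j}(\eta)}\,d\eta .
$$
From $|w'|\le\ve w$ and $|w^{(l)}|\le C_l\ve^lw$ we get
$$
|\vartheta(s)-1|\le e^{\ve|s|/\kappa}-1,\qquad |\vartheta^{(l)}(s)|\le C_l(\ve/\kappa)^le^{\ve|s|/\kappa}.
$$
Thus $\vartheta r_j\to r_j$ in $H^m(\R)$, uniformly in $x$ and $y$. Furthermore, $\kappa^{1-p}|Q(\kappa\eta)|$ tends to $p\ve|\eta|^{p-1}$ and is bounded by a fixed multiple of $(1+|\eta|)^{p-1}$. So the last integral tends to
$$
\frac1{2\pi}\int\frac{p\ve|\eta|^{p-1}d\eta}{(1+\eta^p)^{j+1}}=\frac\ve{\pi j},
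$$
which proves \eqref{kernel}.

Let $v=|V|^{1/2}$, $\tilde v=v\sign V$ and $Z=\tilde vR_0v$. Summing \eqref{sob} over unit intervals gives $\|vR_0^{1/2}\|^2=O(\kappa^{1-p})$. Hence $\|Z\|=O(\kappa^{1-p})$ and $\|\tilde vR_0\|=O(\kappa^{\frac12-p})$. By \eqref{kernel} and \eqref{unif},
$$
\|BR_0v\|_2^2=\int|V(x)|\,\|BR_0\delta_x\|^2dx=O(\kappa^{-p}).
$$
The resolvent identity gives $BR=Y_0-Y_1+Y_2$, where
$$
Y_0=BR_0,\qquad Y_1=(BR_0v)(\tilde vR_0),\qquad Y_2=(BR_0v)Z(1+Z)^{-1}(\tilde vR_0).
$$
The Hilbert--Schmidt norms of these operators are $O(\kappa^{-p/2})$, $O(\kappa^{(1-3p)/2})$ and $O(\kappa^{(3-5p)/2})$, respectively. Therefore
$$
\|BR\|_2^2=\|Y_0\|_2^2-2\operatorname{Re}\Tr(Y_1Y_0^*)+O(\kappa^{\frac32-3p}).
$$
The remainder is $o(\Lambda^{-2})$, since $p\ge2$. Finally, $Y_1Y_0^*=(BR_0v)(BR_0^2\tilde v)^*$, and \eqref{kernel} gives
$$
\Tr(Y_1Y_0^*)=\int V(x)\la BR_0\delta_x,BR_0^2\delta_x\ra\,dx=\frac1{\Lambda^2}\Big(\frac\ve{2\pi}\int Vw^2dx+o(1)\Big).
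$$
Together with \eqref{free} this proves \eqref{up}.
\end{proof}

An absolutely continuous state comes from infinity and returns to infinity, so it passes a distant point twice. This leads to the following estimate.

\begin{lemma}\label{Llow}
For each sufficiently large $\Lambda$,
\begin{equation}\label{lowb}
\liminf_{y\to\infty}\frac\pi2\|B_yR\|_2^2\ge\int_{\Sigma_{ac}}\frac{dE}{(E+\Lambda)^2}.
\end{equation}
\end{lemma}

\begin{proof}
By the finite rank property, $\|B_yR_+\|_2\le\|B_yR\|_2+o(1)$ as $y\to\infty$. So it suffices to prove \eqref{lowb} with $R_+$ in place of $R$.

Let $S\subset\Sigma_{ac}$ be a bounded Borel set. There is $\phi\in L^2(\R_+)$ whose spectral measure for $\cL_+$ is the Lebesgue measure on $S$. Put $\phi_t=e^{-it\cL_+}\phi$. For any $f\in L^2(\R_+)$ we have $\la\phi_t,f\ra=\int_Se^{-itE}\overline{f_S(E)}\,dE$, where $f_S\in L^2(S)$ represents the projection of $f$ onto the cyclic subspace of $\phi$. By Plancherel's theorem, $\int|\la\phi_t,f\ra|^2dt\le2\pi\|f\|^2$. Apply this to the images of an orthonormal basis under $(BR_+)^*$ and sum. For $u_t=R_+\phi_t$ we obtain
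\begin{equation}\label{ros}
\int_\R\|Bu_t\|^2dt\le2\pi\|BR_+\|_2^2,\qquad \|u_t\|^2=\int_S\frac{dE}{(E+\Lambda)^2}.
\end{equation}

Let $F(t)=\la\chi u_t,u_t\ra$. Multiplication by $\chi$ preserves $H_0^m(\R_+)$, and hence
$$
F'(t)=i\big(\fl(\chi u_t,u_t)-\fl(u_t,\chi u_t)\big)=\int Q(\xi)|\widehat{wu_t}(\xi)|^2d\xi .
$$
Here the potential cancels, and \eqref{comm} extends from smooth functions to $H^m(\R)$ as an identity of forms. Thus $|F'(t)|\le\|Bu_t\|^2$.

The operator $(1-\chi)R_+$ is compact in $L^2(\R_+)$, and $\phi_t\to0$ weakly as $t\to\pm\infty$. Therefore $F(\pm\infty)=\|u_0\|^2$, and \eqref{ros} gives
$$
2\pi\|BR_+\|_2^2\ge\int_\R|F'(t)|\,dt\ge2\big(\|u_0\|^2-F(0)\big).
$$
As $y\to\infty$, we have $\chi\to-1$ pointwise, so $F(0)\to-\|u_0\|^2$. Hence $\liminf\frac\pi2\|B_yR_+\|_2^2\ge\|u_0\|^2$. It remains to let $S$ increase to $\Sigma_{ac}$.
\end{proof}

\no{\bf Proof of Theorem \ref{T3}.} The form $\fl$ is bounded on the translates of a fixed test function, so $E_*$ is finite. Subtracting a constant from $V$ on $\R_+$, we may assume that $E_*=0$. Then $\inf\sigma_{ess}(\cL)=0$, and the negative part of $\cL$ is compact. For $u\in H^m(\R)$ the translates $u(\cdot-y)$ tend weakly to zero. Hence
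\begin{equation}\label{pos}
\liminf_{y\to\infty}\fl[u(\cdot-y)]\ge0,\qquad u\in H^m(\R).
\end{equation}

i) We have $\|w^{(m)}\|^2=C\ve^{p-1}$ with $C=C(m)$. So \eqref{pos} for $u=1/\cosh\ve x$ gives the lower bound. For the upper bound we may assume that $\Gamma<\infty$. The right side of \eqref{lowb} is at least $\Lambda^{-1}-\Gamma\Lambda^{-2}$. Compare this with \eqref{up}, multiply by $\Lambda^2$ and let $\Lambda\to\infty$. We obtain
$$
\limsup_{y\to\infty}\frac\ve2\int Vw^2dx\le\Gamma+c_m\ve^p .
$$

ii) Now $\Gamma=0$, so $\limsup_{y\to\infty}\fl[w]\le C\ve^{p-1}$. By \eqref{unif}, it suffices to consider real $\varphi\in C_0^\infty(\R)$. Let $\ve\le1$ and $\psi=\varphi(\cdot-y)/w$. Below, the constants may depend on $V$ and $\varphi$, but not on $\ve$ or $y$. The $H^m$ norm of $\psi$ is bounded, so $|\fl[\psi]|\le C$.

Put $s=\ve^{(p-1)/2}$. The functions $w\pm s\psi$ are translates by $y$ of fixed functions, and \eqref{pos} gives
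$$
2s\limsup_{y\to\infty}|\fl(w,\psi)|\le C\ve^{p-1}+Cs^2=2Cs^2 .
$$
On the other hand,
$$
\Big|\fl(w,\psi)-\int V(x+y)\varphi(x)\,dx\Big|\le\|w^{(m)}\|\,\|\psi^{(m)}\|\le Cs .
$$
Thus $\limsup_{y\to\infty}\big|\int V(x+y)\varphi(x)\,dx\big|\le C\ve^{(p-1)/2}$, and we let $\ve\to0$. \qed

\section{Overlapping bands}

We return to periodic potentials and $m\ge2$.

\begin{lemma}\label{Lover}
For each sufficiently large integer $q$ there are a potential $V_0\in\cE$ with period $1/q$ and an index $1\le n<q$ such that $E_n^-(V_0)>E_n^+(V_0)$.
\end{lemma}

\begin{proof}
Let $U_a=2a\cos2\pi x$, and let $\mu(k,a)$ be the lowest eigenvalue of $(D+k)^p+U_a$. It is even in $k$ and analytic near $(0,0)$. Second order perturbation theory gives
$$
\mu(k,a)=k^p-a^2\sum_\pm\frac1{(2\pi\pm k)^p-k^p}+a^3\tilde\mu(k,a)
$$
with an analytic function $\tilde\mu$. Since $p\ge4$,
$$
\partial_k^2\mu(0,a)=-2p(p+1)(2\pi)^{-p-2}a^2+O(a^3).
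$$
Fix $a_0>0$ so small that $\partial_k^2\mu(0,a_0)<0$ and, by \eqref{gap}, $G_1(U_a)\ne\emptyset$ for $0<a\le a_0$. For large $q$ the difference $\mu(2\pi/q,a)-\mu(0,a)$ is positive at $a=0$ and negative at $a=a_0$. So for some $a\in(0,a_0)$
$$
\mu(-2\pi/q,a)=\mu(0,a)=\mu(2\pi/q,a).
$$

Put $V_0(x)=q^pU_a(qx)$. Splitting the Fourier modes into residue classes modulo $q$, we see that $\cL(0)$ for this potential is unitarily equivalent to the direct sum of the operators $q^p\big((D+2\pi l/q)^p+U_a\big)$, $l\in\Z/q\Z$. Since $G_1(U_a)\ne\emptyset$, its $q$ lowest eigenvalues are the numbers $q^p\mu(2\pi l/q,a)$. Hence $\lambda_j(0)=\lambda_{j+1}(0)=\lambda_{j+2}(0)=E$ for some $j\le q-2$ and some $E$.

The function $\lambda_{j+1}$ is not constant, because the equation $D^pu+V_0u=Eu$ has at most $p$ Floquet multipliers. If $\max\lambda_{j+1}>E$, then $E_{j+1}^->E\ge E_{j+1}^+$. Otherwise $\min\lambda_{j+1}<E$, and then $E_j^+<E\le E_j^-$.
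\end{proof}

\no{\bf Proof of Proposition \ref{P4}.} Let $q$ be a large prime, and take $V_0$ and $n$ from Lemma \ref{Lover}. Since $E_n^\pm$ are continuous, there is $r>0$ such that
\begin{equation}\label{zero}
g_n(V_0+W)=0\qquad\text{for all }W\in L^2_0(\T),\ \|W\|\le r .
\end{equation}

i) We saw in Sect.~5 that $\Phi^{-1}g$ is a compact perturbation of the identity on $\cE$. If it were injective, it would be open, by Schauder's theorem on invariance of domain. This contradicts \eqref{zero}.

ii) For $N\ge q$ let $\mathcal J_N=\{j:1\le j\le N,\ q\nmid j\}$. Let $X_N'\cong\C^{\mathcal J_N}$ be the space of real trigonometric polynomials with harmonics in $\pm\mathcal J_N$. On its sphere $\|W\|=r$ consider the map
$$
F(W)=\big(g_j(V_0+W)\big)_{j\in\mathcal J_N}\in\C^{\mathcal J_N}.
$$
The translation by $1/q$ fixes $V_0$ and generates a free action on the sphere. By Lemma \ref{Lzak}.ii, $F$ commutes with this action. If $F$ had no zeros, then $F/|F|$ would have non-zero degree by Theorem A, and so it would be onto the unit sphere. This is impossible by \eqref{zero}, since $n\in\mathcal J_N$. Thus $F(W_N)=0$ for some $W_N\in X_N'$ with $\|W_N\|=r$.

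Let $\rho=\|V_0\|+r$ and $j^{p-1}\ge4\rho$. If $j\in\mathcal J_N$, then the $j$-th Fourier coefficient of $W_N$ has modulus at most $d_j(\rho)$, by \eqref{gap}. Otherwise it is zero. Hence a subsequence of $(W_N)$ converges in norm to some $W$. This function has norm $r$ and contains no harmonics divisible by $q$, so $V=V_0+W$ does not have period $1/q$. By continuity, $g_j(V)=0$ for all $j$ not divisible by $q$. \qed

\bigskip
\no{\bf References}
\medskip

{\small\parindent=0pt\parskip=3pt

[BK1] A. Badanin, E. Korotyaev. Spectral asymptotics for periodic fourth-order operators. Int. Math. Res. Not. 2005, no. 45, 2775--2814; arXiv:math/0507298.

[BK2] A. Badanin, E. Korotyaev. Spectral estimates for a periodic fourth-order operator. St. Petersburg Math. J. 22 (2011), 703--736.

[BK3] A. Badanin, E. Korotyaev. Even order periodic operators on the real line. Int. Math. Res. Not. 2012, no. 5, 1143--1194. Theorem numbers refer to arXiv:1010.1223.

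[Bo] G. Borg. Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe. Acta Math. 78 (1946), 1--96.

[CGHL] S. Clark, F. Gesztesy, H. Holden, B. Levitan. Borg-type theorems for matrix-valued Schr\"odinger operators. J. Differential Equations 167 (2000), 181--210.

[DS] P. Deift, B. Simon. Almost periodic Schr\"odinger operators III. The absolutely continuous spectrum in one dimension. Comm. Math. Phys. 90 (1983), 389--411.

[Dei] K. Deimling. Nonlinear Functional Analysis. Springer, Berlin, 1985.

[Den] S. Denisov. On the continuous analog of Rakhmanov's theorem for orthogonal polynomials. J. Funct. Anal. 198 (2003), 465--480.

[Des] B. Despr\'es. The Borg theorem for the vectorial Hill's equation. Inverse Problems 11 (1995), 97--121.

[Dol] A. Dold. Simple proofs of some Borsuk--Ulam results. Contemp. Math. 19 (1983), 65--69.

[Dom] J. Dombrowski. Quasitriangular matrices. Proc. Amer. Math. Soc. 69 (1978), 95--96.

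[GT1] J. Garnett, E. Trubowitz. Gaps and bands of one dimensional periodic Schr\"odinger operators. Comment. Math. Helv. 59 (1984), 258--312.

[GT2] J. Garnett, E. Trubowitz. Gaps and bands of one dimensional periodic Schr\"odinger operators II. Comment. Math. Helv. 62 (1987), 18--37.

[GYB] A.-W. Guan, C.-F. Yang, N. Bondarenko. Borg-type theorem for a class of fourth-order differential operators. arXiv:2412.07413.

[H] H. Hochstadt. A generalization of Borg's inverse theorem for Hill's equations. J. Math. Anal. Appl. 102 (1984), 599--605.

[KM] T. Kappeler, B. Mityagin. Estimates for periodic and Dirichlet eigenvalues of the Schr\"odinger operator. SIAM J. Math. Anal. 33 (2001), 113--152.

[KK] P. Kargaev, E. Korotyaev. The inverse problem for the Hill operator, a direct approach. Invent. Math. 129 (1997), 567--593.

[Ka1] T. Kato. Perturbation Theory for Linear Operators. Springer, Berlin, 1995.

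[Ka2] T. Kato. Positive commutators $i[f(P),g(Q)]$. J. Funct. Anal. 96 (1991), 117--129.

[K1] E. Korotyaev. Estimates of periodic potentials in terms of gap lengths. Comm. Math. Phys. 197 (1998), 521--526.

[K2] E. Korotyaev. Inverse problem and the trace formula for the Hill operator II. Math. Z. 231 (1999), 345--368.

[MO] V. Marchenko, I. Ostrovskii. A characterization of the spectrum of the Hill operator. Math. USSR Sb. 26 (1975), 493--554.

[MM] V. Mikhailets, V. Molyboga. Singular eigenvalue problems on the circle. Methods Funct. Anal. Topology 10 (2004), no. 3, 44--53.

[P1] V. Papanicolaou. The periodic Euler--Bernoulli equation. Trans. Amer. Math. Soc. 355 (2003), 3727--3759.

[P2] V. Papanicolaou. An inverse spectral result for the periodic Euler--Bernoulli equation. Indiana Univ. Math. J. 53 (2004), 223--242.

[PR] A. Poltoratski, C. Remling. Reflectionless Herglotz functions and Jacobi matrices. Comm. Math. Phys. 288 (2009), 1007--1021.

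[Po] J. P\"oschel. Hill's potentials in weighted Sobolev spaces and their spectral gaps. Math. Ann. 349 (2011), 433--458.

[Pu] C. R. Putnam. Commutation Properties of Hilbert Space Operators and Related Topics. Springer, New York, 1967.

[Ra] E. Rakhmanov. On the asymptotics of the ratio of orthogonal polynomials II. Math. USSR Sb. 46 (1983), 105--117.

[Re] C. Remling. The absolutely continuous spectrum of one-dimensional Schr\"odinger operators. Math. Phys. Anal. Geom. 10 (2007), 359--373.

[Z] J. Zak. Berry's phase for energy bands in solids. Phys. Rev. Lett. 62 (1989), 2747--2750.

}

\end{document}
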